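# Configuration spaces detect formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendersky and Gitler proved that the rational Cohen–Taylor spectral sequence for the ordered configuration spaces of a formal closed oriented manifold collapses. We prove the converse, and we determine the first page on which a higher differential occurs. We also characterise collapse for four points, show that the Félix–Thomas bound $E_{n-1}=E_\infty$ is sharp for every $n\ge4$, and construct a single manifold with nonzero differentials of every length.

## 1. Introduction

All coefficients are rational. Let $M$ be a closed connected oriented manifold of dimension $m\ge 2$, let $H=H^*(M)$, and let $F(M,n)\subset M^n$ be the space of $n$ distinct ordered points.

The Cohen–Taylor spectral sequence $\mathrm{CT}(M,n)$ is the Leray spectral sequence of this inclusion [CT, To]. We number its pages as in [FT], so $d_r$ is the Leray differential $d_{r(m-1)+1}$. The complex $(E_1,d_1)$ is the Kříž–Totaro complex, which depends only on the ring $H$. The spectral sequence *collapses* if $d_r=0$ for all $r\ge2$. Equivalently, $(E_1,d_1)$ computes the Betti numbers of $F(M,n)$.

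### Known results

- If $M$ is formal, then $\mathrm{CT}(M,n)$ collapses for all $n$. This is due to Bendersky and Gitler [BG], in dual form. For projective varieties see also Kříž [Kr] and Totaro [To].
- Félix and Thomas [FT] proved collapse for $n\le3$, and $E_{n-1}=E_\infty$ for larger $n$. Answering a question of Totaro, they showed that $d_2\neq0$ for $n=4$ in two situations. Both require simple connectivity and an indecomposable triple Massey product. One also requires a suitable fourth class, and the other a connected sum with $S^2\times S^{m-2}$.
- Baranovsky and Sazdanović [BS] expressed the differentials through the higher products of $M$, as conjectured in [BG]. Petersen [P1, P2] extended the framework to general spaces and coefficients.

The formulas of [BS] give representatives for the differentials, but do not decide whether these are nonzero in $E_r$. I know of no earlier converse to the theorem of [BG], and of no earlier example of a nonzero $d_r$ in $\mathrm{CT}(M,n)$ with $r\ge3$.

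### New results

Let $A=A_{PL}(M)$, augmented by a base point. Its augmentation ideal has a minimal $C_\infty$-model $(H^{>0},m_2,m_3,\dots)$, to which we adjoin a strict unit [Ka, CG]. The operation $m_k$ has degree $2-k$ and vanishes on signed shuffles.

We recall the standard obstruction theory [HS, Ka]. If $m_i=0$ for $3\le i<k$, then $m_k$ is a Harrison cocycle. If it is a coboundary, it can be removed without changing the lower operations. Either this process stops at some $k\ge 3$ with $[m_k]\ne0$, and we put $\rho(M)=k$, or it never stops, and we put $\rho(M)=\infty$. The number $\rho(M)$ does not depend on the choices (this also follows from Proposition 4.1), and it is infinite exactly when $M$ is formal.

**Theorem A.** *There is a nondecreasing function $N$, independent of $M$, with the following properties. Write $\rho=\rho(M)$.*

1. *For every $n$, we have $d_r=0$ in $\mathrm{CT}(M,n)$ when $2\le r<\rho-1$.*
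2. *If $\rho<\infty$, then $d_{\rho-1}\ne0$ in $\mathrm{CT}(M,n)$ for every $n\ge N(\rho)$.*

*In particular, **$M$ is formal if and only if $\mathrm{CT}(M,n)$ collapses for all $n$.** If $M$ is simply connected, collapse for a single $n\geq N(m)$ implies formality.*

Part 1 is essentially known [BS]; part 2 is the new assertion. It needs no hypothesis on $\pi_1M$, and it applies to nonformal manifolds whose ordinary Massey products all vanish. It shows that the ring $H$ and the Betti numbers of the spaces $F(M,n)$ together decide whether $M$ is formal. The function $N$ given by the proof is very large, and I have not determined its optimal value in general.

**Theorem B.** *For every $n\ge4$, we have $d_2\ne0$ in $\mathrm{CT}(M,n)$ if and only if $[m_3]\ne0$. In particular, $\mathrm{CT}(M,4)$ collapses if and only if $[m_3]=0$.*

Any triple matric Massey product not containing zero forces $[m_3]\neq0$. So Theorem B contains Theorems 3 and 4 of [FT] and removes their auxiliary hypotheses.

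**Theorem C.**

1. *For every $n\ge4$ there is a simply connected closed manifold $M$ with $d_{n-2}\ne0$ in $\mathrm{CT}(M,n)$.*
2. *There is a simply connected closed manifold $M$ such that, for every $r\ge2$, we have $d_r\ne0$ in $\mathrm{CT}(M,n)$ for all sufficiently large $n$.*

The main tool is a comparison with the *Hochschild spectral sequence* of $A$. This is the spectral sequence of the normalised Hochschild complex $\bigoplus_j A\otimes(A/\mathbb Q)^{\otimes j}$, filtered by the column index $j$. Its second page is $HH_*(H)$.

**Theorem D.** *For every $k$ there is a number $N(k)$, independent of $M$, with the following property. If $r\ge2$ and $d_r$ is nonzero on some column $j\le k$ of the Hochschild spectral sequence of $A$, then $d_r\ne0$ in $\mathrm{CT}(M,n)$ for all $n\ge N(k)$.*

Hochschild homology and free loops are known to appear when one removes only the cyclically adjacent diagonals from $M^n$ [Pr, DH]. The difficulty is to show that the information survives when all diagonals are removed. This rests on a theorem about free Lie algebras, which we prove first.

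## 2. Tensors in free Lie algebras

In this section Lie algebras carry no Koszul signs. A *graded* Lie algebra is graded by positive integers, and $|x|$ is the weight of a homogeneous element.

Let $L$ be the free Lie algebra on $x_1,x_2,\dots$. Let $P_n(j)\subset L^{\otimes j}$ be the subspace of degree one in each of $x_1,\dots,x_n$ and degree zero in the other variables.

For a Lie algebra $\mathfrak g$ and $a<b$, let $\mu_{ab}:\mathfrak g^{\otimes j}\to\mathfrak g^{\otimes(j-1)}$ put the bracket of the $a$th and $b$th factors in position $a$ and delete position $b$.

A *tensor map* $\varphi:\mathfrak g\rightsquigarrow\mathfrak h$ is a family of $S_j$-equivariant linear maps $\varphi_j:\mathfrak g^{\otimes j}\to\mathfrak h^{\otimes j}$, $j\ge0$, commuting with all $\mu_{ab}$. Tensor maps form a vector space and can be composed. Every homomorphism gives one.

Call $\mathfrak g$ *visible* if, for every $j$ and every $0\ne\tau\in\mathfrak g^{\otimes j}$, some tensor map $\mathfrak g\rightsquigarrow L$ is nonzero on $\tau$. Subalgebras of visible algebras are visible.

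**Theorem 2.1.** *Every finite-dimensional graded Lie algebra is visible.*

We use that the enveloping algebra of a finite-dimensional Lie algebra is a Noetherian domain. It therefore has a division ring of fractions, and a homomorphism from a finite free module to one of smaller rank has nonzero kernel.

Let $W$ have basis $z_1,z_2,\dots$, and let $\mathfrak f(\mathfrak g)$ be the free Lie algebra on $U\mathfrak g\otimes W$. Left multiplication on $U\mathfrak g$ extends to an action of $\mathfrak g$ on $\mathfrak f(\mathfrak g)$ by derivations.

**Lemma 2.2.** *If $\mathfrak g$ is visible, so is $\Phi(\mathfrak g)=\mathfrak g\ltimes\mathfrak f(\mathfrak g)$.*

*Proof.* The symmetrisation isomorphism $\mathrm{Sym}\,\mathfrak g\cong U\mathfrak g$ gives natural isomorphisms
$$\Phi(\mathfrak g)^{\otimes j}\cong\bigoplus_{p\ge0}(X_{j,p}\otimes\mathfrak g^{\otimes p})^{S_p},$$
where the $S_p$-modules $X_{j,p}$ do not depend on $\mathfrak g$. A tensor map $\varphi:\mathfrak g\rightsquigarrow L$ thus gives maps $\bigoplus_p\mathrm{id}\otimes\varphi_p:\Phi(\mathfrak g)^{\otimes j}\to\Phi(L)^{\otimes j}$.

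A linear map $\mathfrak g^{\otimes p}\to\mathfrak g^{\otimes q}$ that is natural in $\mathfrak g$ is determined by its value on $x_1\otimes\dots\otimes x_p$, and this value lies in $P_p(q)$. So it is a linear combination of composites of permutations and brackets, and it commutes with $\varphi$. The permutations and brackets on $\Phi(\mathfrak g)^{\otimes j}$ are natural in $\mathfrak g$. After composing with the averaging projectors, they are matrices of such maps. Hence we have defined a tensor map $\Phi(\mathfrak g)\rightsquigarrow\Phi(L)$.

By Lazard elimination, $\Phi(L)$ is free on the $x_i$ and $z_i$, so it is isomorphic to $L$. A nonzero tensor in $\Phi(\mathfrak g)^{\otimes j}$ has a nonzero coordinate in some $\mathfrak g^{\otimes p}$. Choose $\varphi$ nonzero on that coordinate. ∎

**Lemma 2.3.** *Let $\mathfrak g$ be finite-dimensional and $j\ge1$. Let $R=U(\mathfrak g^j)$ act factorwise on $\mathfrak f(\mathfrak g)^{\otimes j}$, and let $Y\subset R$ be a finite-dimensional subspace. There is $\xi\in\mathfrak f(\mathfrak g)^{\otimes j}$ such that:*

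*(a) $\mu_{ab}(u\xi)=0$ for all $u\in Y$ and all $a<b$;*

*(b) if $\sum_{\sigma\in S_j}\sigma(u_\sigma\xi)=0$ with $u_\sigma\in R$, then every $u_\sigma$ is zero.*

*Proof.* For $j=1$ take $\xi=z_1$. Let $j\ge2$, and put $\Lambda=U(\mathfrak g^n)$. The part of $\mathfrak f(\mathfrak g)^{\otimes j}$ multilinear in $z_1,\dots,z_n$ is identified with $P_n(j)\otimes\Lambda$ by
$$f\otimes u_1\otimes\dots\otimes u_n\longmapsto f(u_1z_1,\dots,u_nz_n).$$
It is a free right $\Lambda$-module. The brackets and the action of $R$ are right $\Lambda$-linear.

It splits according to the ordered partition $(T_1,\dots,T_j)$ recording which variables occur in which factor. On each summand, $R$ acts by left multiplication through the injection $R\to\Lambda$ induced by the diagonals $\mathfrak g\to\mathfrak g^{T_a}$. Since $\dim P_i(1)=(i-1)!$, the partitions with block sizes $(n_1,\dots,n_j)$ contribute $n!/(n_1\cdots n_j)$ to the rank.

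Let $Z$ be the sum of the summands with $n_1>\dots>n_j$. As $n\to\infty$,
$$\operatorname{rank}Z\ \ge\ (n-1)!\sum_{n/j>n_2>\dots>n_j\ge1}\frac1{n_2\cdots n_j}\ \sim\ (n-1)!\,\frac{(\log n)^{j-1}}{(j-1)!}.$$
A partition into $j-1$ blocks has a block of size at least $n/(j-1)$, so
$$\dim P_n(j-1)\le (j-1)^2\,(n-1)!\,(1+\log n)^{j-2}.$$
For large $n$ we get $\operatorname{rank}Z>\binom j2\dim Y\cdot\dim P_n(j-1)$. Hence some nonzero $\xi\in Z$ satisfies (a).

The subspaces $\sigma Z$ are independent, because the block sizes are strictly decreasing on $Z$. Also $Z$ is a torsion-free $R$-module, because $\Lambda$ is a domain. This gives (b). ∎

For the next lemma, let $\mathfrak p$ be a graded Lie algebra of finite dimension $r$, and let $R=U(\mathfrak p^{r+1})$. Write $y^{(s)}$, $0\le s\le r$, for the copies of $y\in\mathfrak p$. Let $R[t]=R[t_0,\dots,t_r]$, with central variables. The formula
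$$\delta(y)=\sum_{s=0}^r t_s^{|y|}\,y^{(s)}$$
defines an algebra homomorphism $\delta:U\mathfrak p\to R[t]$. It makes $R[t]$ a right $U\mathfrak p$-module.

**Lemma 2.4.** *Let $V$ be a finite-dimensional graded $\mathfrak p$-module, $\lambda\in V^*$, and $e\ge0$. There are $0\neq u\in R$ and a left $R$-linear map*
$$\Psi:R[t]\otimes_{U\mathfrak p}V\to R$$
*such that $\Psi(t_0^e\otimes v)=\lambda(v)u$, $\ \Psi(t_0^i\otimes v)=0$ for $i\ne e$, and $\Psi(t^\alpha\otimes V)=0$ for all but finitely many monomials $t^\alpha$.*

*Proof.* Choose a homogeneous basis $y_1,\dots,y_r$ of $\mathfrak p$. Filter $R[t]$ by giving $y_i^{(i)}$ degree 3, the other $y_i^{(s)}$ degree 2, and the $t_s$ degree 0. A bracket of two generators has degree at most $3<4$. By the Poincaré–Birkhoff–Witt theorem (PBW), the associated graded ring is the polynomial ring on these generators. The leading term of $\delta(y_i)$ is $t_i^{|y_i|}y_i^{(i)}$.

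Call a multi-index $\alpha$ *reduced* if $\alpha_i<|y_i|$ for $1\le i\le r$, with no condition on $\alpha_0$. Consider the elements
$$t^\alpha\,\delta(y_1)^{\kappa_1}\cdots\delta(y_r)^{\kappa_r},\qquad \alpha\text{ reduced},\quad\kappa_i\ge0.$$
Each leading term involves a single monomial in $t$, and each monomial in $t$ occurs exactly once. So these elements are left linearly independent over $R$, and hence over its division ring of fractions $\mathbb D$. They are homogeneous in $t$. Counting dimensions in each $t$-degree shows that they form a left basis of $\mathbb D[t]$. Therefore
$$\mathbb D[t]\otimes_{U\mathfrak p}V=\bigoplus_{\alpha\text{ reduced}}\mathbb D\,t^\alpha\otimes_{\mathbb Q} V.$$

Define a left $\mathbb D$-linear form $\Psi'$ by $\lambda$ on the summand $t^\alpha=t_0^e$ and by zero on the others. The module is graded by $t$-degree plus weight in $V$, and $\Psi'$ is supported in finitely many degrees. So $\Psi'(t^\alpha\otimes V)=0$ for all but finitely many $\alpha$, reduced or not. Choose a common right denominator $u\ne0$, so that $\Psi'(t^\alpha\otimes v)u\in R$ for all $\alpha$ and $v$. Put $\Psi(\cdot)=\Psi'(\cdot)u$. ∎

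**Proposition 2.5.** *Let $\mathfrak q$ be a finite-dimensional graded Lie algebra all of whose finite powers are visible. Let $V$ be a finite-dimensional graded $\mathfrak q$-module, regarded as an abelian Lie algebra. Then $\mathfrak q\ltimes V$ is visible.*

*Proof.* Tensor powers of $\mathfrak q\ltimes V$ split according to which factors lie in $V$. Let $\tau$ be a nonzero tensor. After a permutation, it has a nonzero component $\tau'\in\mathfrak q^{\otimes p}\otimes V^{\otimes j}$. If $j=0$, project to $\mathfrak q$.

Suppose $j\ge1$. Choose $\lambda\in(V^{\otimes j})^*$ and $e$ such that the weight $e$ component $\tau''$ of $(\mathrm{id}\otimes\lambda)\tau'\in\mathfrak q^{\otimes p}$ is nonzero. Put
$$\mathfrak p=\mathfrak q^j,\qquad r=\dim\mathfrak p,\qquad\mathfrak g=\mathfrak q^{r+1},\qquad R=U(\mathfrak p^{r+1})=U(\mathfrak g^j).$$
Lemma 2.4, applied to the $\mathfrak p$-module $V^{\otimes j}$, gives $\Psi$ and $u$. Lemma 2.3, applied to the span $Y$ of all $\Psi(t^\alpha\otimes v)$, gives $\xi$.

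For every $l\ge0$ define $\psi:\mathfrak q^{\otimes l}\otimes V^{\otimes j}\to\mathfrak g^{\otimes l}\otimes\mathfrak f(\mathfrak g)^{\otimes j}$ by
$$\psi(q_1\otimes\dots\otimes q_l\otimes v)=\sum_{s_1,\dots,s_l}q_1^{(s_1)}\otimes\dots\otimes q_l^{(s_l)}\otimes\Psi\big(t_{s_1}^{|q_1|}\cdots t_{s_l}^{|q_l|}\otimes v\big)\,\xi .$$
This map is $S_l$-equivariant. It is compatible with each of the three kinds of bracket.

- *Two $\mathfrak q$-factors.* Different copies of $\mathfrak q$ commute, and weights add within one copy.
- *A factor $q\in\mathfrak q$ and the $a$th $V$-factor.* Let $y\in\mathfrak p$ be $q$ placed in the $a$th coordinate. The required identity is
$$\sum_s y^{(s)}\Psi(t_s^{|q|}t^\alpha\otimes v)=\Psi(t^\alpha\delta(y)\otimes v)=\Psi(t^\alpha\otimes yv).$$
- *Two $V$-factors.* The bracket is zero in the source, and zero in the target by Lemma 2.3(a).

The sum $\sum_{\sigma\in S_j}\sigma\psi\sigma^{-1}$ has the same compatibilities and is $S_l\times S_j$-equivariant. Extend it equivariantly to all tensors with exactly $j$ factors in $V$, and by zero to the other tensors. A nonzero bracket in $\mathfrak q\ltimes V$ preserves the number of $V$-factors. So we obtain a tensor map $\varphi:\mathfrak q\ltimes V\rightsquigarrow\Phi(\mathfrak g)$.

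The component of $\varphi(\tau)$ in $(\mathfrak q^{(0)})^{\otimes p}\otimes\mathfrak f(\mathfrak g)^{\otimes j}$ has the form $\sum_\sigma(\mathrm{id}\otimes\sigma)(w_\sigma\xi)$, with $w_\sigma\in\mathfrak q^{\otimes p}\otimes R$ and $w_1=\tau''\otimes u\ne0$. By Lemma 2.3(b), $\varphi(\tau)\ne0$. Finally, $\Phi(\mathfrak g)$ is visible by Lemma 2.2. ∎

*Proof of Theorem 2.1.* We induct on the top weight $c$ of the algebra $\mathfrak n$, starting from the zero algebra. The top component $\mathfrak n_c$ is central. So the adjoint representation $V$ of $\mathfrak n$ is a module over $\mathfrak q=\mathfrak n/\mathfrak n_c$. All finite powers of $\mathfrak q$ have top weight less than $c$, so they are visible. Since $x\mapsto|x|x$ is an injective derivation, the map $x\mapsto(\bar x,|x|x)$ embeds $\mathfrak n$ in $\mathfrak q\ltimes V$. Apply Proposition 2.5. ∎

Write $\mathrm{mult}:\mathfrak g^{\otimes j}\to U\mathfrak g$ for multiplication. We need the following consequence.

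**Corollary 2.6.** *For every $k$ and all sufficiently large $n$, there are $\xi_j\in P_n(j)$, $1\le j\le k$, and a linear form $\theta$ on $UL$ such that*
$$\mu_{a,a+1}\xi_j=\xi_{j-1},\qquad \mu_{ab}\xi_j=0\quad(b>a+1),\tag{1}$$
$$\theta(\mathrm{mult}(\sigma\xi_j))=\begin{cases}1&\text{if }\sigma=1,\\0&\text{if }1\neq\sigma\in S_j.\end{cases}\tag{2}$$

*Proof.* We first solve these equations in a nilpotent Lie algebra, and then transport the solution to $L$.

*Step 1.* Let $X_p$ have as basis the rational sequences $0<c_1<\dots<c_p<1$, and let $\partial_i$ delete the $i$th entry. We construct $\nu_p\in X_p$, with $\nu_0$ the empty sequence, such that $\partial_i\nu_p=\nu_{p-1}$ for all $i$.

Assume $\nu_0,\dots,\nu_{p-1}$ are given. Suppose $y\in X_p$ satisfies $\partial_hy=\nu_{p-1}$ for $h<i$; we start with $i=1$ and $y=0$. Put $w=\nu_{p-1}-\partial_iy$. For $h<i$, the identity $\partial_h\partial_i=\partial_{i-1}\partial_h$ gives $\partial_hw=0$.

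Form $w'\in X_p$ by inserting $c_i-\varepsilon$ in position $i$ of each sequence $(c_1,\dots,c_{p-1})$ of $w$. Here $c_p=1$, and $\varepsilon>0$ is a single small rational number. Then $\partial_iw'=w$. For $h<i$, the element $\partial_hw'$ is obtained from $\partial_hw$ by the same insertion in position $i-1$, so it is zero. Thus $y+w'$ satisfies the conditions for all $h\le i$. After $p$ steps we obtain $\nu_p$. Its coefficients sum to 1.

*Step 2.* Let $\mathfrak n$ be the Lie algebra of strictly upper triangular matrices indexed by $0$, $1$ and the numbers occurring in $\nu_0,\dots,\nu_{k-1}$. It is graded by distance from the diagonal. Let $\eta_j\in\mathfrak n^{\otimes j}$ be the image of $\nu_{j-1}$ under
$$(c_1,\dots,c_{j-1})\mapsto e_{0c_1}\otimes e_{c_1c_2}\otimes\dots\otimes e_{c_{j-1}1}.$$
The $\eta_j$ satisfy (1). They satisfy (2) for the form $\theta_0$ on $U\mathfrak n$ given by the $(0,1)$ matrix entry. In particular $\bar\eta_j=\sum_\sigma\sigma\eta_j$ is nonzero.

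*Step 3.* Fix $j$. By Theorem 2.1, some tensor map $\mathfrak n\rightsquigarrow L$ is nonzero on $\bar\eta_j$. Substitutions and projections to multihomogeneous components are tensor maps $L\rightsquigarrow L$. By polarisation we may therefore assume that our map takes values in $P_n(\bullet)$ for some $n$. The injective substitution $x_n\mapsto[x_n,x_{n+1}]$ then replaces $n$ by $n+1$.

So for all large $n$ there is such a map for each $j\le k$. A generic linear combination $\varphi$ of them is nonzero on all of $\bar\eta_1,\dots,\bar\eta_k$. Put $\xi_j=\varphi(\eta_j)$. Then (1) holds.

The tensor map $\varphi$ preserves the defining relations of the enveloping algebra. So it induces a linear map $U\varphi:U\mathfrak n\to UL$ with $U\varphi\circ\mathrm{mult}=\mathrm{mult}\circ\varphi$. By (1) and these relations, all $\mathrm{mult}(\sigma\eta_j)$ lie in the span $E$ of $\mathrm{mult}(\eta_1),\dots,\mathrm{mult}(\eta_k)$. Since $\varphi(\bar\eta_j)\ne0$, the element $\mathrm{mult}(\xi_j)$ has PBW degree exactly $j$. Hence $U\varphi$ is injective on $E$. Choose $\theta$ with $\theta\circ U\varphi=\theta_0$ on $E$. Then (2) holds. ∎

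## 3. Proof of Theorem D

### Two bicomplexes

Let $G$ be a functor from finite sets and surjections to cochain complexes, and write $G(j)=G(\{1,\dots,j\})$. Let $q_{ab}:G(j)\to G(j-1)$ be induced by merging $b$ into $a$. Define bicomplexes $K_n(G)$ and $B(G)$, with columns indexed by $j\ge1$, by
$$K_n(G)_j=(G(j)\otimes P_n(j)\otimes\mathrm{sgn})_{S_j},\qquad\partial(f\otimes\tau)=\sum_{a<b}(-1)^b\,q_{ab}f\otimes\mu_{ab}\tau,$$
$$B(G)_j=G(j),\qquad\beta=\sum_{a=1}^{j-1}(-1)^{a+1}q_{a,a+1}.$$
These are the usual Chevalley–Eilenberg and bar differentials. Both bicomplexes are filtered by $j$.

Every linear form $\theta$ on $UL$ defines a map of bicomplexes
$$\pi_\theta:K_n(G)\to B(G),\qquad f\otimes\tau\mapsto\sum_{\sigma\in S_j}\mathrm{sgn}(\sigma)\,\theta(\mathrm{mult}(\sigma\tau))\,\sigma f.$$
This is the usual antisymmetrisation map from Chevalley–Eilenberg chains to bar chains, followed by $\theta\circ\mathrm{mult}$. It is a chain map because, in each term $q_{a,a+1}\pi_\theta$, the permutations $\sigma$ and $(a,a+1)\sigma$ combine to give a commutator.

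**Proposition 3.1.** *For every $k$ and all sufficiently large $n$, independently of $G$, the truncation $B(G)_{\le k}$ is a retract of the bicomplex $K_n(G)_{\le k}$.*

*Proof.* Take $\xi_j$ and $\theta$ from Corollary 2.6. By (1), $f\mapsto f\otimes\xi_j$ is a map of bicomplexes. By (2), it is a section of $\pi_\theta$. ∎

### The model for configuration spaces

Put $\mathcal A(S)=A^{\otimes S}$. Then $K_n(\mathcal A)$ is the multilinear part of the Chevalley–Eilenberg complex of $A\otimes L$. The following description is known [Ge, P1, P2]. We recall the argument because we need it on every page.

**Lemma 3.2.** *From $E_1$ on, the spectral sequence of $K_n(\mathcal A)$ is dual to $\mathrm{CT}(M,n)$, with $d_r$ dual to $d_r$.*

*Proof.* The summands of $K_n(\mathcal A)_j$ are indexed by partitions of $\{1,\dots,n\}$ into $j$ blocks. In each summand, replace $A^{\otimes j}$ by the constant sheaf on the corresponding diagonal $M^j\subset M^n$. This gives a complex of sheaves $\mathcal K$, with column $j$ in degree $p=n-j$. By the Künneth theorem, $K_n(\mathcal A)$ computes its hypercohomology spectral sequence.

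The stalk of $\mathcal K$ at a point is a tensor product, over the blocks of coinciding coordinates, of multilinear Chevalley–Eilenberg complexes of free Lie algebras. Such a factor is acyclic unless its block is a singleton. So $\mathcal K$ resolves $\iota_!\mathbb Q$, where $\iota:F(M,n)\to M^n$ is the inclusion.

Apply Verdier duality and shift by $[-mn]$. Then $\mathcal K$ becomes $R\iota_*\mathbb Q$, and $\mathcal K^p[-p]$ becomes a sheaf placed in degree $p(m-1)$. The dual filtration is therefore the canonical filtration of $R\iota_*\mathbb Q$, reindexed by $p$. It gives the Leray spectral sequence. ∎

Let $I=\ker(A\otimes A\to A)$, an $A$-module through the first factor. Put
$$\mathcal I(j)=I^{\otimes_Aj}\subset A\otimes A^{\otimes j}.$$
Number the factors $0,\dots,j$. Then $\mathcal I(j)$ is the common kernel of the $j$ maps multiplying factor $0$ with another factor, and $\mathcal I$ is a functor on surjections.

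The projection $\mathcal I(j)\to A\otimes(A/\mathbb Q)^{\otimes j}$ is an isomorphism, and the Hochschild differential on $\mathcal I(j)$ is $-\beta$. Column $0$ of the Hochschild complex splits off because $A$ is commutative. Thus **$B(\mathcal I)$ is the normalised Hochschild complex without its column $0$.**

The next lemma is a Lie algebra version of the reduction in [FT, §3].

**Lemma 3.3.** *Use the variables $x_0,\dots,x_n$ for $K_{n+1}$. The map*
$$K_n(\mathcal I)_j\to K_{n+1}(\mathcal A)_{j+1},\qquad f\otimes\tau\mapsto(-1)^jf\otimes x_0\otimes\tau,$$
*induces an isomorphism of spectral sequences from $E_2$ on.*

*Proof.* It is a chain map because merging factor $0$ with another factor kills $f$. The splitting $A\otimes A=(A\otimes1)\oplus I$ gives
$$A\otimes A^{\otimes S}=\bigoplus_{T\subset S}\mathcal I(T).$$
This is compatible with taking cohomology. So it suffices to replace $A$ by $H$ and show that the map is a quasi-isomorphism for $\partial$.

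Let $L_n$ be free on $x_1,\dots,x_n$. The Lie elements in $x_0,\dots,x_n$ of degree one in $x_0$ form the free module $UL_n\cdot x_0$. Filter both sides by $t=|T|$. Merging two positions of $T$ lowers $t$, merging a position of $T$ with $0$ gives zero, and the other merges preserve $t$. So the $t$th graded piece of the target is the multilinear part of
$$\big(\mathcal I(t)\otimes\mathrm{sgn}\otimes C_*(L_n;\,L_n^{\otimes t}\otimes UL_n)\big)_{S_t}.$$
The diagonal module $L_n^{\otimes t}\otimes UL_n$ is free on $L_n^{\otimes t}\otimes1$. Its Lie algebra homology is therefore $L_n^{\otimes t}$, in degree zero. Hence our map is a quasi-isomorphism on each graded piece. ∎

Since $K_{n-1}(\mathcal I)$ has only $n-1$ columns, we recover the bound $E_{n-1}=E_\infty$ of [FT] for $n\geq3$.

*Proof of Theorem D.* In a bicomplex $X$ with total differential $D$, the image of $d_r$ on column $j$ is
$$\frac{(DX_{\le j}\cap X_{\le j-r})+X_{<j-r}}{(DX_{<j}\cap X_{\le j-r})+X_{<j-r}}.$$
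This depends functorially on $X_{\le j}$ alone. Suppose it is nonzero for $B(\mathcal I)$ and some $j\le k$. By Proposition 3.1 it is nonzero for $K_{n-1}(\mathcal I)$, once $n$ exceeds a bound depending only on $k$. Lemmas 3.3 and 3.2 give $d_r\ne0$ in $\mathrm{CT}(M,n)$. ∎

## 4. Proof of Theorem A

Pair normalised Hochschild cochains and chains of $H$ by
$$\langle c,\,a_0\otimes\dots\otimes a_k\rangle=\pm\int_Ma_0\,c(a_1,\dots,a_k),$$
with the Koszul sign. By Poincaré duality this induces a perfect pairing between $HH^k(H,H)$ and $HH_k(H)$.

The use of the Euler derivation to detect formality is a known idea. See Manetti [Ma] for the case of dg Lie algebras.

**Proposition 4.1.** *Let $k\ge3$, and suppose that a minimal model of $M$ has $m_i=0$ for $3\le i<k$.*

*(a) For $2\le r<k-1$, we have $d_r=0$ in the Hochschild spectral sequence and in every $\mathrm{CT}(M,n)$.*

*(b) If a Hochschild $k$-cycle $z$ of $H$ satisfies $\langle m_k,z\rangle\ne0$, then $d_{k-1}[z]\ne0$.*

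*(c) Such a cycle exists if and only if the Harrison class $[m_k]$ is nonzero.*

*Proof.* Let $H_\infty\to A$ be the minimal model. Choose a chain map $\int:A\to\mathbb Q[-m]$ representing the fundamental class. Since $A$ is commutative, $a\mapsto\int a\cdot(-)$ is a map of bimodules from $A$ to its shifted dual. It is a quasi-isomorphism by Poincaré duality. So the Hochschild spectral sequence is dual to the arity spectral sequence of the Hochschild cochain complex $C^*(A,A)$.

The standard filtered maps
$$C^*(A,A)\to C^*(H_\infty,A)\leftarrow C^*(H_\infty,H_\infty)$$
are isomorphisms on $E_1$. The differential of the last complex is the Gerstenhaber bracket with $m_2+m_k+m_{k+1}+\cdots$. Hence $d_r=0$ for $2\le r<k-1$.

Let $e(a)=\deg(a)\,a$ be the Euler derivation. As $m_i$ has degree $2-i$, we have $[m_i,e]=\pm(i-2)m_i$. Therefore
$$d_{k-1}[e]=\pm(k-2)[m_k],\qquad\text{and so}\qquad\langle e,d_{k-1}[z]\rangle=\pm(k-2)\langle m_k,z\rangle .$$
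This proves (b).

In characteristic zero the Harrison complex is a direct summand of the Hochschild complex [Ba]. Also, a normalised cochain of arity $k-1$ and degree $2-k$ automatically takes values in $H^{>0}$. So the Harrison class $[m_k]$ is nonzero exactly when its image in $HH^k(H,H)$ is nonzero. The perfect pairing now gives (c).

It remains to prove (a) for $\mathrm{CT}(M,n)$. Tensor $H_\infty\to A$ with $UL$ and antisymmetrise. The operations and the components of the morphism vanish on shuffles. By Ree's characterisation of Lie polynomials as those orthogonal to shuffles, the result restricts to an $L_\infty$-quasi-isomorphism $H\otimes L\to A\otimes L$. The $i$-ary bracket of the source is built from $m_i$.

On multilinear Chevalley–Eilenberg complexes this gives a filtered map to $K_n(\mathcal A)$ which is an isomorphism on $E_1$. Each component of the source differential lowers the column by $1$ or by at least $k-1$. Apply Lemma 3.2. ∎

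*Proof of Theorem A.* Take $N$ from Theorem D, enlarged to be nondecreasing. Part 1 is Proposition 4.1(a). If $\rho<\infty$, parts (b) and (c) show that $d_{\rho-1}$ is nonzero on column $\rho$ of the Hochschild spectral sequence. Theorem D then gives part 2.

If $M$ is simply connected, then $m_k$ takes values in degrees at least $2k+(2-k)=k+2$ for $k\ge 3$. So either $\rho\le m-2$ or $\rho=\infty$. This gives the last assertion. ∎

## 5. Proof of Theorem B

Call $f\in H^{\otimes(k+1)}$ *separated* if it is killed by the multiplication of any two of its factors. A separated tensor is a Hochschild $k$-cycle.

**Lemma 5.1.** *Suppose $m_i=0$ for $3\le i<k$, and $\langle m_k,f\rangle\ne0$ for a separated $f$. Then $d_{k-1}\ne0$ in $\mathrm{CT}(M,n+1)$ for all $n\ge k$.*

*Proof.* Let $\theta$ be the coefficient of the word $x_1\cdots x_n$, and put
$$\tau=x_1\otimes\dots\otimes x_{k-1}\otimes[x_k,[x_{k+1},\dots,x_n]\cdots]\in P_n(k).$$
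Then $f\otimes\tau$ is a $d_1$-cycle for $K_n(\mathcal I)$. It survives to $E_{k-1}$ by Proposition 4.1(a). The map $\pi_\theta$ sends it to $f$, and $d_{k-1}[f]\ne0$ by Proposition 4.1(b). So $d_{k-1}[f\otimes\tau]\neq0$. ∎

The next lemma is closely related to the comparisons between $[m_3]$ and the Bianchi–Massey tensor in [CN, FL, YL]. We prove the form we need directly.

**Lemma 5.2.** *For every Hochschild 3-cycle $z$ of $H$ there is a separated $f\in H^{\otimes4}$ with $\langle m_3,f\rangle=\langle m_3,z\rangle$.*

*Proof.* We work in $B(\mathcal I)$ for the algebra $H$. Let $\omega$ transpose positions $1$ and $2$, and put
$$\Gamma=q_{12}-\omega q_{23}:\mathcal I(3)\to\mathcal I(2).$$
Omitting Koszul signs, for $a,b,c,d\in I$ we have $\Gamma(a,b,c)=ab\otimes c-bc\otimes a$. Hence
$$(1+\omega)\Gamma=(1+\omega)\beta,\qquad\Gamma\beta(a,b,c,d)=(1-\omega)(ab\otimes cd).\tag{3}$$

*We first change $z$ by a boundary so that $\Gamma z=0$.* For $a\in H$, let $a_i$ denote $a$ in position $i$ of a tensor power of $H$. The space $\mathcal I(3)$ is spanned by the elements
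$$y=h_0(b_2-b_0)(a_1-a_0)(c_3-c_0),\qquad h,a,b,c\in H.$$
Merges and permutations only change the subscripts, so no signs arise in the following calculation. We have $\Gamma y=h_0(b_1-b_0)\Delta$, where
$$\Delta=(a_1-a_0)(c_2-c_0)-(a_2-a_0)(c_1-c_0)$$
is alternating in the subscripts $0,1,2$. Thus $(1+\omega)\Gamma y=h_0(b_1-b_2)\Delta$. Let $\gamma$ be the cycle $0\to1\to2\to0$, acting on $H^{\otimes3}$. Then
$$(1-\omega)\Gamma y-(\gamma-\gamma^2)(1+\omega)\Gamma y=\big[(h_0-h_1)(b_2-b_0)+(h_0-h_2)(b_1-b_0)\big]\Delta .$$
The right side lies in the image $J$ of $I^2\otimes_HI^2$ in $\mathcal I(2)$. By linearity, the left side lies in $J$ for every $y\in\mathcal I(3)$.

For the cycle $z$, the first identity in (3) gives $(1+\omega)\Gamma z=0$. So $\Gamma z$ is an antisymmetric element of $J$. By the second identity in (3), $\Gamma z=\Gamma\beta w$ for some $w\in\mathcal I(4)$. Replace $z$ by $z-\beta w$.

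*We now apply the first Eulerian idempotent* $p\in\mathbb Q[S_3]$, given by
$$6p(a,b,c)=2(a,b,c)-2(c,b,a)+(b,a,c)-(b,c,a)+(a,c,b)-(c,a,b).$$
It is the identity modulo signed shuffles, so $\langle m_3,pz\rangle=\langle m_3,z\rangle$. Direct expansion gives
$$q_{12}\,p=\tfrac12\Gamma,\qquad q_{23}\,p=-\tfrac12\omega\Gamma,\qquad q_{13}\,p=0.$$
Hence $f=pz\in\mathcal I(3)$ is separated. ∎

*Proof of Theorem B.* If $[m_3]=0$, then $d_2=0$ by Theorem A(1). If $[m_3]\ne0$, then Proposition 4.1(c) and Lemmas 5.2 and 5.1 give $d_2\ne0$ for all $n\ge4$. For $n=4$ we have $E_3=E_\infty$, so there are no further differentials. ∎

## 6. Proof of Theorem C

We use two standard constructions.

First, let $X$ be a simply connected finite complex. Take a smooth regular neighbourhood $W\simeq X$ in $\mathbb R^m$, with $m$ large, and let $M_X$ be its double. Then $M_X$ is closed and simply connected, it retracts onto $W$, and $H^i(M_X)\cong H^i(X)\oplus H_{m-i}(X)$.

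Second, the minimal $C_\infty$-model of $X$ is dual to its minimal Quillen model, and the latter can be read from the attaching maps of the cells [Ka; FHT, §24]. In particular, the length spectral sequence of the bar construction of $A_{PL}(X)$ is dual to the word-length spectral sequence of the enveloping algebra of that Quillen model.

### Part 1

Put $k=n-1\ge3$. Let $X$ be a wedge of $k$ three-spheres with a $(2k+2)$-cell attached along the iterated Whitehead product $[\iota_1,[\iota_2,\dots,\iota_k]\cdots]$. Let $M=M_X$, with $m$ large compared with $k$.

The shifted degrees $\deg-1$ occurring in $H^{>0}$ are the *low* degrees $2,\ 2k+1$ and the *high* degrees $m-2k-3,\ m-4,\ m-1$. The operation $m_i$ adds the shifted degrees of its inputs and then adds $1$. Let $3\le i<k$, and consider when $m_i$ could be nonzero.

- If all inputs are low, their shifted degrees must sum to $2k$. This forces $i=k$.
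- If exactly one input is high, the others must sum to $2$, $2k-2$ or $2k+1$. This forces $i=2$ or $i=k$.
- If two or more inputs are high, the output degree exceeds $m$.

So $m_i=0$ for $3\le i<k$.

Let $a_1,\dots,a_k\in H^3$ be dual to the spheres. The class $c=m_k(a_1,\dots,a_k)\in H^{2k+2}$ is, up to sign, the Massey product $\langle a_1,\dots,a_k\rangle$, which has no indeterminacy for degree reasons. It is nonzero because its restriction to $X$ detects the attaching map.

Choose $a_0\in H^{m-2k-2}$ with $\int_M a_0c\ne0$. All products of two of $a_0,\dots,a_k$ vanish for degree reasons. So $f=a_0\otimes\dots\otimes a_k$ is separated, and $\langle m_k,f\rangle\ne0$. Lemma 5.1 gives $d_{n-2}\ne0$ in $\mathrm{CT}(M,n)$. ∎

### Part 2

Let $X$ be $S^3\vee S^3\vee S^3\vee S^5$ with four cells attached, so that its Quillen model has generators $s,a,y$ of degree 2, a generator $x$ of degree 4, and generators $v_1,\dots,v_4$ with
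$$\partial v_1=[s,x],\qquad\partial v_2=[x,y],\qquad\partial v_3=[s,a],\qquad\partial v_4=[x,a]-[y,[y,a]].$$

*The word-length spectral sequence of this model has $d_r\ne0$ for every $r\ge2$.* To see this, multiply the cubic term by a variable $\hbar$. We obtain a complex of free $\mathbb Q[\hbar]$-modules of finite type, graded also by word length minus $\hbar$-degree. By graded Smith normal form, each summand $\mathbb Q[\hbar]/(\hbar^i)$ of its homology, with $i\geq 1$, gives a nonzero $d_{i+1}$.

Consider the summand of the homology that has degree zero in the $v_l$ and degree one in $a$. It is
$$\Lambda/\big(\Lambda s+\Lambda(x-\hbar y^2)\big),\qquad\text{where }\Lambda=\mathbb Q\langle s,y\rangle[x,\hbar].$$
Division by the monic polynomial $x-\hbar y^2$ identifies $\Lambda/\Lambda(x-\hbar y^2)$ with $\mathbb Q\langle s,y\rangle[\hbar]$. The image of $\Lambda s$ is spanned over $\mathbb Q[\hbar]$ by the elements
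$$wsx^i\equiv\hbar^i\,wsy^{2i},$$
where $w$ is a word in $s,y$ and $i\geq0$. Thus the word $sy^{2i}$ generates a direct summand $\mathbb Q[\hbar]/(\hbar^i)$ for each $i\ge1$. This proves the claim.

By PBW, the Quillen model is a filtered direct summand of its enveloping algebra. So the bar construction of the augmentation ideal $\bar A_X\subset A_{PL}(X)$ has $d_r\ne0$ for every $r\ge2$.

Now let $Y=X\vee S^2$. It has the model $A'=\mathbb Q\oplus\bar A_X\oplus\mathbb Q\sigma$, with $\sigma^2=0$ and $\sigma\bar A_X=0$. The map $w\mapsto\sigma\otimes w$ embeds the bar bicomplex of $\bar A_X$, up to the usual signs, in the Hochschild bicomplex of $A'$.

This embedding has a retraction. Project to Connes' cyclic complex of the augmentation ideal of $A'$, killing the chains that begin with $1$, and take the part of degree one in $\sigma$. That part is the bar bicomplex of $\bar A_X$, because a cyclic word containing $\sigma$ once has a unique rotation beginning with $\sigma$.

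Hence the Hochschild spectral sequence of $Y$ has $d_r\ne0$ for every $r\ge2$. It is a retract of the Hochschild spectral sequence of $M_Y$. Theorem D, applied to $M_Y$, completes the proof. ∎
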